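\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Monoid structures on normal affine surfaces]{A short proof of the
classification of noncommutative monoids on normal affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
Bilich classified noncommutative monoid structures on normal affine surfaces by means of toric
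geometry and locally nilpotent derivations. We give a short direct proof of his theorem. It rests on
the fact that translations preserve the order of a function along a boundary divisor. Applied to one
coordinate function, this determines the algebra of the monoid. The argument treats Bilich's two
series and the commutative monoids of rank one together, and it classifies normal affine
two-dimensional monoids of rank one in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

An affine algebraic monoid is an irreducible affine variety $X$ with a morphism $X\times X\to X$
that is associative and has a unit. Its invertible elements form a linear algebraic group $G(X)$,
which is open in $X$. General references are the books of Putcha and Renner \cite{P88,R05}. We work
over an algebraically closed field $\KK$ of characteristic zero.

Commutative monoids on normal affine surfaces were classified by Dzhunusov and Zaitseva \cite{DZ21},
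and noncommutative ones by Bilich \cite{B22}. The main theorem of \cite{B22} says that the latter
are the groups $G_n=\GG_a\rtimes\GG_m$ and the members of two series $X_n^{a,b}$ and $Y_n^{a,b}$,
and that this list has no repetitions. Its proof has three stages. A two-dimensional torus acting on
$X$ is constructed, so that $X$ is described by a cone. Two locally nilpotent derivations then
restrict the shape of the cone. Finally, the members of each series are told apart by the
codimensions of image ideals of a derivation, and a further argument separates the two series.

Zaitseva \cite{Z24} extended the description to monoids of corank one in any dimension, and Nistiuk
and Zaitseva \cite{NZ25} to monoids with an active group of invertible elements. These proofs also
begin by making $X$ toric, and they continue with cones and Demazure roots. Arzhantsev, Avdeev, and
Zaitseva \cite{AAZ24} pointed out another route. They let the unipotent radical and a maximal torus
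act from opposite sides and obtain a commutative monoid on the same variety, to which the
commutative classification can be applied.

The purpose of this note is to prove Bilich's theorem directly (Theorem \ref{t:main}). We do not
construct a toric structure first, and we use neither derivations nor the commutative
classification. Let $x,y$ be the standard coordinates on $G(X)=G_n$, and let $v$ be the order of
vanishing along a prime divisor in $X\setminus G(X)$. The functions $x+c$, where $c\in\KK$, and
$x+y^n$ are translates of $x$, so
\[
    v(x+c)=v(x)=v(x+y^n).
\]
Since polynomials in $x$ split into linear factors, these equalities tell us which functions
$y^jh(x)$ are regular on $X$. It follows that $\KK[X]$ is spanned by the monomials $x^iy^j$ with
$i\geq0$ and $j\geq ri$, for one rational number $r\geq\max(0,-n)$. Bilich's two series correspond
to the two signs of $n$, and the conjugacy of maximal tori shows that $(n,r)$ is unique.

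Invariant valuations are the basic tool of the Luna--Vust theory of embeddings \cite{LV83}, which
Rittatore \cite{R98} applied to reductive monoids. We borrow this idea, but no result of the theory.
The use of conjugate maximal tori to normalize isomorphisms is standard, and it appears for related
monoids in \cite{AAZ24,S26}. The monoids themselves and the binomial computation in Proposition
\ref{p:exist} are from \cite{B22}. Our contribution is the derivation of the classification from
Lemma \ref{l:order}.

The proof occupies Subsections \ref{ss:groups} and \ref{ss:class}. In Subsection \ref{ss:demazure},
which is not needed for it, we recover the two companion theorems of \cite{B22}: the description by
Demazure roots, and the existence of a toric structure without the assumption of normality.

\section{Preliminaries}

\subsection{Notation}
We write $\GG_a$ and $\GG_m$ for the groups $(\KK,+)$ and $\KK^\times$. If $D$ is a prime divisor on
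a normal variety, then $v_D(f)$ is the order of a rational function $f$ along $D$. A function $f$ is
regular if and only if $v_D(f)\geq0$ for all $D$ \cite[Proposition II.6.3A]{H77}.

\subsection{Toric surfaces and Demazure roots}\label{ss:toric}
The Laurent monomials whose exponents lie in a two-dimensional rational polyhedral cone in $\QQ^2$
span the algebra of a normal affine surface \cite[\S\S1.2--1.3]{CLS11}. We use this to know that the
monoids on the list are normal varieties.

The following definitions are needed only in Subsection \ref{ss:demazure}. A surface is
\emph{toric} if it contains $\GG_m^2$ as an open subset and the action of $\GG_m^2$ on itself
extends to the surface. Let $M$ and $N$ be dual lattices of rank two, and let
$\sigma\subset N\otimes\QQ$ be a strongly convex two-dimensional cone with primitive ray generators
$p$ and $q$. The toric surface $Z_\sigma$ is the spectrum of the span of the characters $\chi^u$,
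$u\in M$, with $\langle u,p\rangle\geq0$ and $\langle u,q\rangle\geq0$. A \emph{Demazure root}
associated to $p$ is a vector $e\in M$ with $\langle e,p\rangle=-1$ and $\langle e,q\rangle\geq0$.

\subsection{Algebraic monoids}
Let $X$ be an affine algebraic monoid. Then $G(X)$ is a connected linear algebraic group and an open
subset of $X$ (see \cite[Theorem 1]{R98} and \cite{P88}). Thus $\KK[X]\subset\KK[G(X)]$, and by
density this subalgebra determines the monoid. Also by density, $X$ is commutative if and only if
$G(X)$ is. The \emph{rank} of $X$, or of $G(X)$, is the dimension of a maximal torus of $G(X)$.

Left and right multiplications by elements of $G(X)$ are called \emph{translations}. They are
automorphisms of the variety $X$ and preserve $X\setminus G(X)$. A \emph{boundary divisor} is a
prime divisor contained in $X\setminus G(X)$. There are finitely many of them.

\subsection{Two-dimensional solvable groups}\label{ss:groups}
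For any integer $n$, let $G_n$ be the variety $\KK\times\KK^\times$ with the product
\[
    (x_1,y_1)\cdot(x_2,y_2)=(x_1+y_1^nx_2,\;y_1y_2),
\]
so that $\KK[G_n]=\KK[x,y,y^{-1}]$. This group is commutative exactly when $n=0$. The map
$(x,y)\mapsto(x,y^{-1})$ is an isomorphism $G_n\to G_{-n}$.

We use the following textbook facts \cite[10.6, 10.9, 11.6]{Bo91}. A connected linear algebraic
group of dimension two is solvable. In a connected solvable group the unipotent elements form a
connected normal subgroup $U$, the maximal tori are conjugate, and the group equals $U\rtimes T$ for
any maximal torus $T$. If $\dim U=1$, then $U\cong\GG_a$.

\begin{proposition}\label{p:groups}
Let $G$ be a connected linear algebraic group of dimension two.
\begin{enumerate}
\item If $G$ is noncommutative, then it has rank one.
\item If $G$ has rank one, then $G\cong G_n$ for some $n$.
\item Up to an inner automorphism, any isomorphism $G_n\to G_{n'}$ has the form
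$(x,y)\mapsto(cx,y^\varepsilon)$, where $c\in\KK^\times$, $\varepsilon=\pm1$, and
$n=\varepsilon n'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In rank two $G$ is a torus. In rank zero it is unipotent, hence commutative, because a nilpotent
Lie algebra of dimension two is abelian.

(2) We have $G\cong\GG_a\rtimes\GG_m$. The automorphisms of $\GG_a$ are scalars, so $\GG_m$ acts
through a character $y\mapsto y^n$.

(3) An isomorphism preserves the subgroup $\{y=1\}\cong\GG_a$ of unipotent elements. After a
conjugation it also preserves the maximal torus $\{x=0\}\cong\GG_m$. Since $(x,y)=(x,1)(0,y)$, it
has the stated form, and comparing the products gives $n=\varepsilon n'$.
\end{proof}

\section{Monoid structures on normal affine surfaces}

\subsection{Classification in terms of boundary divisors}\label{ss:class}
We need three kinds of translations of $G_n$:
\begin{equation}\label{eq:transl}
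\begin{gathered}
    (c,1)(x,y)=(x+c,y),\qquad (x,y)(1,1)=(x+y^n,y),\\
    (x,y)(0,t)=(x,ty).
\end{gathered}
\end{equation}
Call a function \emph{homogeneous} if it has the form $y^jh(x)$ with $j\in\ZZ$ and
$0\neq h\in\KK[x]$. These are the weight vectors for the action of $\GG_m$ by the third kind of
translations. So every subspace of $\KK[G_n]$ that is stable under translations is spanned by
homogeneous functions. The first two kinds give the key lemma.

\begin{lemma}\label{l:order}
Let $X$ be a normal affine monoid with $G(X)=G_n$, let $D$ be a boundary divisor, and put $v=v_D$.
Then $v(x)\leq0$, $v(x)\leq n\,v(y)$, and every homogeneous function satisfies
\[
    v\bigl(y^jh(x)\bigr)=j\,v(y)+v(x)\deg h.
\]
\end{lemma}

\begin{proof}
The closure of $G_nDG_n$ is irreducible, contains $D$, and lies in $X\setminus G_n$, so it equals
$D$. Hence translations preserve $D$ and $v$. By \eqref{eq:transl},
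\[
    v(x+c)=v(x)=v(x+y^n)\qquad\text{for all }c\in\KK.
\]
Therefore the differences $1=(x+1)-x$ and $y^n=(x+y^n)-x$ have order at least $v(x)$, which gives
the two inequalities. The formula follows by splitting $h$ into linear factors.
\end{proof}

\begin{construction}\label{c:monoids}
Call a pair $(n,r)\in\ZZ\times\QQ$ \emph{admissible} if $r\geq0$ and $r+n\geq0$. For such a pair put
\[
    A_r=\bigoplus_{i\geq0,\ j\geq ri}\KK\,x^iy^j\subset\KK[G_n],\qquad X(n,r)=\Spec A_r.
\]
This is a normal affine surface. We have $y\in A_r$, $y^{-1}\notin A_r$, and
$A_r[y^{-1}]=\KK[G_n]$. Hence $G_n$ is the proper open subset $\{y\neq0\}$ of $X(n,r)$.

Bilich's surfaces are defined for integers $n>0$, $a>0$, $b\geq0$ with $\gcd(a,b)=1$. The algebra of
$X_n^{a,b}$ is the span of the monomials $x^iy^j\in\KK[G_n]$ with $(i,j)$ in the cone generated by
$(0,1)$ and $(a,b)$. For $Y_n^{a,b}$ the generators are $(0,-1)$ and $(a,-na-b)$. Applying the
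isomorphism $G_n\to G_{-n}$ in the second case, we get
\begin{equation}\label{eq:dict}
    X_n^{a,b}=X(n,\,b/a),\qquad Y_n^{a,b}\cong X(-n,\,n+b/a).
\end{equation}
Every admissible pair with nonzero first entry occurs in \eqref{eq:dict} exactly once.
\end{construction}

\begin{proposition}\label{p:exist}
The product of $G_n$ extends to $X(n,r)$ and makes it a monoid with group of invertible elements
$G_n$.
\end{proposition}

\begin{proof}
The comultiplication of $G_n$ is
\begin{equation}\label{eq:comult}
\begin{split}
    x^iy^j&\mapsto(x\otimes1+y^n\otimes x)^i(y\otimes y)^j\\
    &=\sum_{k=0}^i\binom ik\,x^{i-k}y^{j+nk}\otimes x^ky^j.
\end{split}
\end{equation}
If $j\geq ri$, then $j+nk\geq r(i-k)$ because $r+n\geq0$, and $j\geq rk$ because $r\geq0$. So $A_r$
is mapped to $A_r\otimes A_r$. The monoid axioms and the multiplicativity of $y$ extend from $G_n$
by density. In particular, a point with $y=0$ is not invertible.
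\end{proof}

\begin{proposition}\label{p:unique}
If the monoids $X(n,r)$ and $X(n',r')$ are isomorphic, then $n=n'$ and $r=r'$.
\end{proposition}

\begin{proof}
An isomorphism restricts to a group isomorphism $\varphi\colon G_n\to G_{n'}$ with
$\varphi^*(A_{r'})=A_r$. Conjugation by an invertible element is an automorphism of the monoid. So
by Proposition \ref{p:groups}(3) we may assume that $\varphi(x,y)=(cx,y^\varepsilon)$. Then
$y^\varepsilon=\varphi^*(y)\in A_r$, whence $\varepsilon=1$ and $n=n'$. Now $\varphi^*$ only
rescales monomials, so $A_r=A_{r'}$ and $r=r'$.
\end{proof}

The second assertion of the next theorem is the main theorem of \cite{B22}.

\begin{theorem}\label{t:main}
A normal affine two-dimensional monoid $X$ of rank one is isomorphic to exactly one of the groups
$G_n$ with $n\geq0$ and the monoids $X(n,r)$ with $(n,r)$ admissible.

In particular, a normal affine two-dimensional noncommutative monoid is isomorphic to exactly one of
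the monoids
\[
    G_n,\qquad X_n^{a,b},\qquad Y_n^{a,b},
\]
where $n>0$, $a>0$, $b\geq0$ are integers and $\gcd(a,b)=1$.
\end{theorem}

\begin{proof}
Identify $G(X)$ with some $G_n$. By normality,
\begin{equation}\label{eq:normal}
    \KK[X]=\{f\in\KK[G_n]\colon v_D(f)\geq0\text{ for all boundary divisors }D\}.
\end{equation}
If there are no boundary divisors, then $X=G_n\cong G_{|n|}$. Assume that there is at least one.

The ideal of $X\setminus G_n$ in $\KK[X]$ is nonzero and stable under translations, so it contains a
homogeneous function $y^kg(x)$. By Lemma \ref{l:order},
\[
    0<v_D\bigl(y^kg(x)\bigr)\leq k\,v_D(y)
\]
for every boundary divisor $D$. Thus the numbers $v_D(y)$ are nonzero and all have the same sign.
Replacing $y$ by $y^{-1}$ and $n$ by $-n$ if necessary, we may assume that they are positive. Put
\[
    r=\max_D\frac{-v_D(x)}{v_D(y)}.
\]
The two inequalities of Lemma \ref{l:order} give $r\geq0$ and $r\geq-n$, so $(n,r)$ is admissible.
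The formula of the lemma and \eqref{eq:normal} give
\[
    y^jh(x)\in\KK[X]\iff j\geq r\deg h.
\]
These functions span $\KK[X]$, because $\KK[X]$ is stable under translations. They also span $A_r$,
because $r\geq0$. Hence $X=X(n,r)$.

The list has no repetitions by Propositions \ref{p:groups}(3) and \ref{p:unique}, since no $X(n,r)$
is a group. Finally, a noncommutative monoid has rank one by Proposition \ref{p:groups}(1), and for
it $n\neq0$. So the second assertion follows from \eqref{eq:dict}.
\end{proof}

\begin{example}
If $r$ is an integer, then $A_r=\KK[z,y]$ with $z=xy^r$. So $X(n,r)$ is the affine plane with the
product
\[
    (z_1,y_1)\cdot(z_2,y_2)=(z_1y_2^{r}+y_1^{r+n}z_2,\;y_1y_2).
\]
Admissibility says that both exponents are nonnegative.
\end{example}

\begin{remark}
So far the characteristic of $\KK$ was used only in Proposition \ref{p:groups}(1). Hence the first
assertion of Theorem \ref{t:main} holds, with the same proof, over every algebraically closed field.
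\end{remark}

\subsection{Demazure roots and toric structures}\label{ss:demazure}
The description by Demazure roots is Theorem \ref{t:main} in other coordinates. To state it for a
prescribed cone we need one more known fact: if $Z_\sigma$ and $Z_{\sigma'}$ are isomorphic as
varieties, then some isomorphism of lattices maps $\sigma'$ onto $\sigma$ \cite{D82,G98}.

\begin{theorem}[\cite{B22}; \cite{DZ21} for $e_1=e_2$]\label{t:demazure}
Let $\sigma$ be a strongly convex two-dimensional cone. For any Demazure roots $e_1,e_2$ associated
to the same ray generator $p$ of $\sigma$, the map
\begin{equation}\label{eq:demazure}
    \chi^u\mapsto(\chi^u\otimes\chi^u)(1\otimes\chi^{e_1}+\chi^{e_2}\otimes1)^{\langle u,p\rangle}
\end{equation}
is the comultiplication of a monoid structure of rank one on $Z_\sigma$. Up to isomorphism, all
monoid structures of rank one on $Z_\sigma$ arise in this way.
\end{theorem}

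\begin{proof}
Let $q$ be the other ray generator, and let $w$ be the generator of $p^\perp\cap M$ with
$a=\langle w,q\rangle>0$. Since $\langle e_1,p\rangle=\langle e_2,p\rangle=-1$, the vectors $-e_1,w$
form a basis of $M$, and $e_2=e_1+nw$ for an integer $n$. Put $x=\chi^{-e_1}$, $y=\chi^w$, and
$r=\langle e_1,q\rangle/a$. Then $r+n=\langle e_2,q\rangle/a$, so $(n,r)$ is admissible. For
$\chi^u=x^iy^j$ we have $\langle u,p\rangle=i$ and $\langle u,q\rangle=a(j-ri)$. Thus
$\KK[Z_\sigma]=A_r$. As $\chi^{e_1}=x^{-1}$ and $\chi^{e_2}=x^{-1}y^n$, formula \eqref{eq:demazure}
is \eqref{eq:comult}, and we obtain the monoid $X(n,r)$.

Conversely, take a monoid structure of rank one on $Z_\sigma$. Since $\sigma$ is two-dimensional,
all invertible functions on $Z_\sigma$ are constant, so the monoid is not a group $G_n$. By Theorem
\ref{t:main} it is isomorphic to some $X(n,b/a)$ with $a>0$ and $\gcd(a,b)=1$. By the first
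paragraph, this monoid is given by \eqref{eq:demazure} for the cone $\sigma'$ generated by $(1,0)$
and $(-b,a)$ and the roots $(-1,0)$ and $(-1,n)$. An isomorphism of lattices that maps $\sigma'$
onto $\sigma$ turns them into the required roots of $\sigma$.
\end{proof}

For the last theorem we use Bilich's argument for the commutative case. It applies to all $G_n$ once
$\GG_a$ acts on the left and $\GG_m$ on the right, as in \cite{AAZ24}.

\begin{theorem}[\cite{B22}]\label{t:toric}
A two-dimensional affine algebraic monoid $X$ is a toric surface, whether or not it is normal.
\end{theorem}

\begin{proof}
In rank two this holds by definition. In rank zero $G(X)\cong\GG_a^2$. Orbits of unipotent groups on
affine varieties are closed \cite[4.10]{Bo91}, so $X=G(X)$ is the affine plane.

In rank one $G(X)=G_n$. By \eqref{eq:transl} we have $\KK[X]=\bigoplus_jy^jV_j$, where each subspace
$V_j\subset\KK[x]$ is stable under $h(x)\mapsto h(x+1)-h(x)$. In characteristic zero this operator
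lowers the degree of a nonconstant polynomial by exactly one. So if $V_j$ contains a polynomial of
degree $d$, then it contains $1,x,\dots,x^d$. Hence $\KK[X]$ is spanned by monomials, and the
coordinatewise action of $\GG_m^2$ on the open subset $\{x\neq0\}\subset G_n$ extends to $X$.
\end{proof}

\end{document}
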